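\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title{Quadratically integrable natural systems in three-dimensional spaces of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all Hamiltonians $H=\frac12|p|^2+W$ in the spaces $\mathbb{E}_3$, $\mathbb{S}_3$ and $\mathbb{H}_3$ that have two further commuting integrals of second order in the momenta. In $\mathbb{E}_3$ the potential is separable or has the form
\[
W=\frac{w_0}{\rho_1\rho_2},
\]
where $\rho_1,\rho_2$ are the distances to two skew lines. The counterexample found by \v{S}nobl in 2024 is therefore the only system missing from the 1967 list of Makarov, Smorodinsky, Valiev and Winternitz, which answers his question. In the curved spaces there are exactly two families besides the separable potentials. One is a curved version of the potential above. The other consists of quartic potentials of the Brun--Bogoyavlensky type. Generic members of both families do not separate in any coordinates.
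\end{abstract}

\section{Introduction}

A Hamiltonian system with three degrees of freedom is integrable if it has three functionally independent integrals of motion in involution, the Hamiltonian being one of them. We call the natural Hamiltonian
\begin{equation}\label{H}
H=\tfrac12|p|^2+W(x)
\end{equation}
\emph{quadratically integrable} if the other two can be chosen of second order in the momenta. We call it \emph{separable} if its Hamilton--Jacobi equation separates additively in some local coordinates.

Separable systems are quadratically integrable. The orthogonal separable coordinates were listed by Eisenhart for $\mathbb{E}_3$ \cite{Eis} and by Olevskii for $\mathbb{S}_3$ and $\mathbb{H}_3$ \cite{Ole}. In 1967 Makarov, Smorodinsky, Valiev and Winternitz studied the converse in $\mathbb{E}_3$ and found only separable potentials \cite{MSVW}. Their list became a starting point of the theory of superintegrability in three dimensions \cite{Evans,MPW}.

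\v{S}nobl observed in 2024 that this derivation is incomplete \cite{Sno}. Involutivity imposes a linear algebraic system on $\nabla W$, and only the case in which its matrix vanishes is treated in \cite{MSVW}. Starting from one of the classes of leading terms found in \cite{MS}, he constructed a quadratically integrable potential that is not separable, and asked whether there are others. We know of no answer in the literature, and of no classification in $\mathbb{S}_3$ or $\mathbb{H}_3$. The recent general theorems on commuting quadratic integrals \cite{AM,BKM} assume that the same matrix vanishes.

In this article we solve the problem in all three spaces. The strategy is the one that Fournier, \v{S}nobl and Winternitz applied to cylindrical systems in a magnetic field \cite{FSW}. One splits the problem by the rank of the linear system for $\nabla W$, reduces the unknowns to functions of one variable, and imposes the Clairaut conditions on the scalar parts of the integrals. In \cite{FSW} the leading terms are prescribed. Here they are unknown, and the reduction comes from two identities valid for any pair of commuting Killing tensors.

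In $\mathbb{E}_3$ we rely on the results of \cite{MS,Sno}, and the remaining argument is short. Most of the article concerns the curved spaces, where no list of leading terms is used. The classification is stated as a theorem in Section~\ref{concl}.

\section{Formulation of the problem}

The potential $W$ is a smooth real function on an open subset of $\mathbb{E}_3$, $\mathbb{S}_3$ or $\mathbb{H}_3$. All conclusions about $W$ hold near each point of an open dense subset. We identify vectors with 1-forms, and quadratic forms in $p$ with self-adjoint operators, by means of the metric. As in \cite{MSVW,Sno}, the integrals are
\[
X_i=\tfrac12\,p\cdot K_i\,p+m_i(x),\qquad i=1,2,
\]
and first order integrals enter through their squares.

The third order terms of the three Poisson brackets give
\begin{equation}\label{ord3}
\{|p|^2,K_i\}=0,\qquad \{K_1,K_2\}=0,
\end{equation}
so the $K_i$ are Killing tensors in involution. The first order terms give
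\begin{equation}\label{ord1}
\nabla m_i=K_i\nabla W,\qquad M\,\nabla W=0,\qquad M=K_1K_2-K_2K_1 .
\end{equation}
We call a Killing tensor $K$ \emph{compatible} with $W$ if $K\dd W$ is closed.

Functional independence of $H,X_1,X_2$ is equivalent to linear independence of $I,K_1,K_2$ over the constants. Necessity is clear from \eqref{ord1}. For the converse, suppose that $K_2=\alpha I+\beta K_1$ on an open set, with functions $\alpha,\beta$. Then
\[
|p|^2\{|p|^2,\alpha\}+K_1\{|p|^2,\beta\}=0 .
\]
The form $|p|^2$ is irreducible, so either $\alpha,\beta$ are constant or $K_1$ is a multiple of $I$, and then a constant one. Hence tensors independent over the constants are independent at generic points. At such points $\det(p,K_1p,K_2p)\not\equiv0$, as one sees by diagonalizing $K_1$.

We shall use the following known facts.
\begin{itemize}
\item[(R1)] $H$ separates in orthogonal coordinates if and only if $W$ is compatible with a Killing tensor that has simple eigenvalues and hypersurface orthogonal eigenvectors. Every separable $H$ has either a first order integral or a pair $X_1,X_2$ with $M=0$ \cite{Ben}.
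\item[(R2)] If $I,K_1,K_2$ are pointwise independent, satisfy \eqref{ord3} and have $M=0$, then their common eigenvectors are hypersurface orthogonal \cite{KM,AM}.
\item[(R3)] A \emph{Benenti tensor} is a Killing tensor $(\tr\Sigma)I-\Sigma$ of the following kind. In $\mathbb{S}_3$ and $\mathbb{H}_3$, $\Sigma$ is the restriction of a constant quadratic form on the ambient $\mathbb{R}^4$ to the tangent spaces. In $\mathbb{E}_3$, $\Sigma=\alpha xx^T+xw^T+wx^T+\Sigma_0$ with constant $\alpha,w,\Sigma_0$. If the eigenvalues are simple, the eigenvectors are hypersurface orthogonal \cite{Cra}.
\end{itemize}
Also, $H$ is separable whenever two commuting Killing vectors preserve $W$, since two coordinates are then ignorable.

The matrix $M$ is skew-symmetric, so its rank is $0$ or $2$. In rank $0$ the system is separable by (R2) and (R1). Constant potentials are separable too. Until the end of Section~\ref{case3} we therefore assume
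\begin{equation}\label{assume}
\operatorname{rank}M=2,\qquad \dd W\neq0 .
\end{equation}

\section{Reduction to a function of one variable}

Define the 1-form $\omega$ by $My=\omega\times y$ and put $\tau_i=\tr K_i$. We claim that, for any metric, equations \eqref{ord3} imply
\begin{equation}\label{closed}
\dd\omega=0,\qquad \dd\bigl(K_i\,\omega-\tfrac32\tau_i\,\omega\bigr)=0 .
\end{equation}
The divergence of $M$ also occurs in the theory of commuting second order operators \cite{BCR}, and we claim no novelty for the first identity.

The traces of equations \eqref{ord3} are $\nabla\tau_i=-2\operatorname{div}K_i$ and
\[
K_1^{al}\nabla_l\tau_2+2K_1^{lj}\nabla_l(K_2)_j{}^a=K_2^{al}\nabla_l\tau_1+2K_2^{lj}\nabla_l(K_1)_j{}^a .
\]
Eliminating $\nabla\tau_i$ gives $\nabla_lM^{la}=0$, which is $\dd\omega=0$.

Now apply this result to the metric whose inverse is $K_\epsilon=I+\epsilon K_1$. The tensors $K_1,K_2$ are Killing tensors in involution for this metric as well. Their commutator is the bivector
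\[
K_1K_\epsilon^{-1}K_2-K_2K_\epsilon^{-1}K_1=K_\epsilon^{-1}MK_\epsilon^{-1},
\]
and the volume form acquires the factor $(\det K_\epsilon)^{-1/2}$. Hence $(\det K_\epsilon)^{-3/2}K_\epsilon\,\omega$ is closed. Its derivative at $\epsilon=0$ gives the second identity for $i=1$, and $i=2$ is symmetric.

By \eqref{closed} there are functions $\Delta,h_1,h_2$ with
\begin{equation}\label{h}
\dd\Delta=-2\omega,\qquad \dd h_i=K_i\,\dd\Delta-\tfrac12\tau_i\,\dd\Delta+\Delta\,\dd\tau_i .
\end{equation}
The equation $M\nabla W=0$ says that $W=W(\Delta)$. The Clairaut conditions for $m_i$ then become
\begin{equation}\label{reduced}
\dd\Delta\wedge\Bigl(W''\,\dd h_i-\bigl(\Delta W''+\tfrac32W'\bigr)\dd\tau_i\Bigr)=0,\qquad i=1,2 .
\end{equation}
Conversely, every solution $W(\Delta)$ of \eqref{reduced} gives a quadratically integrable system.

\section{Reduced determining system in the curved spaces}\label{red}

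\subsection{Killing tensors and leading parts}

Up to a constant factor in the metric, $\mathbb{S}_3$ and $\mathbb{H}_3$ are real forms of the quadric $\X=\{x\in\C^4:x\cdot x=1\}$, the group of complex unit quaternions. Killing tensors are polynomial, so identities among them hold on all of $\X$.

Let $O(x)\in SO(3,\C)$ be the matrix of the adjoint action. Its entries are quadratic forms in $x$. We use a left-invariant orthonormal frame $E_k$, scaled so that $E_kO=OJ_k$, where $J_k$ are the standard generators of rotations.

Let $u\in\C^3$ be the components of $p$ in this frame, and let $v=-Ou$. The vectors $u,v$ are the self-dual and anti-self-dual parts of $x\wedge p$. They generate $\mathfrak{so}(3)\oplus\mathfrak{so}(3)$ and obey the single relation $u\cdot u=v\cdot v$. Up to a constant multiple of $I$, every Killing tensor is
\[
K=u\cdot Au+2\,u\cdot Bv+v\cdot Cv ,
\]
with constant matrices $A,B,C$, where $A$ and $C$ are symmetric and traceless. We write $K=(A,B,C)$. Its matrix and trace are
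\[
K=A-BO-O^TB^T+O^TCO,\qquad \tr K=-2\tr(BO).
\]
Up to a constant factor,
\begin{equation}\label{PB}
\{K_1,K_2\}=u\cdot(\partial_uK_1\times\partial_uK_2)+v\cdot(\partial_vK_1\times\partial_vK_2).
\end{equation}

Let $V_{jk}$ be the irreducible representation with spins $j,k$. Then $A,B,C$ lie in $V_{20},V_{11},V_{02}$. The even polynomial functions on $\X$ form $\bigoplus_{j\ge0}V_{jj}$, where $V_{jj}$ consists of the spherical harmonics of degree $2j$.

The \emph{leading part} of a polynomial function of degree $d$ on $\X$ is the restriction of its terms of degree $d$ to the cone $x\cdot x=0$. The cone is irreducible, so degrees add in products. The projectivized cone is the \emph{absolute} $Q\cong\mathbb{P}^1\times\mathbb{P}^1$. On the cone
\[
O=\xi\eta^T,\qquad \xi\cdot\xi=\eta\cdot\eta=0,
\]
and the generators of $Q$ are the lines on which the direction of $\eta$, or of $\xi$, is constant. If an even function $F$ has leading part $\hat F(\xi,\eta)$, the terms of the same degree in $\nabla F$ are $\partial_\eta\hat F\times\eta$.

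On the conic $\eta\cdot\eta=0$ the function $f_A=\eta\cdot A\eta$ is a binary quartic, and it determines $A$. We record two facts.
\begin{itemize}
\item[(F1)] If the vectors $A\eta\times\eta$ with null $\eta$ do not span $\C^3$, then $f_A=(s\cdot\eta)^2$ for some $s$. Indeed, $f_A$ is then invariant under a one-parameter subgroup of $SL(2,\C)$.
\item[(F2)] A closed 1-form whose frame components are even polynomials of degree at most $2d$ is the differential of such a polynomial. Indeed, it is exact on the real sphere, and the Laplacian of its potential is an even polynomial of degree at most $2d$.
\end{itemize}

\subsection{The function $\Delta$}

Let $K_i=(A_i,B_i,C_i)$. At $(u,v)=(\eta,0)$ the bracket \eqref{PB} is a multiple of $\eta\cdot(A_1\eta\times A_2\eta)$, which is the Jacobian of the binary quartics $f_{A_1}$ and $f_{A_2}$. It vanishes, so $A_1,A_2$ are linearly dependent. The same holds for $C_1,C_2$.

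By (F2), $\Delta$ is an even polynomial. Its Laplacian is $-2\operatorname{div}\omega$, and this expression is skew-symmetric, bilinear and equivariant in $K_1,K_2$. The only summands of type $V_{jj}$ in $\Lambda^2(V_{20}\oplus V_{11}\oplus V_{02})$ are
\[
V_{22}=V_{20}\otimes V_{02},\qquad V_{11}\subset V_{20}\otimes V_{11},\qquad V_{11}\subset V_{11}\otimes V_{02}.
\]
The coefficient of the first is fixed by the identity $E_k\tr(AO^TCO)=\tr([A,O^TCO]J_k)$. We obtain
\begin{equation}\label{Delta}
\Delta=\tr(A_1O^TC_2O)-\tr(A_2O^TC_1O)+\tr(DO)+\text{const},
\end{equation}
where $D$ is a constant matrix, and $D=0$ if $B_1=B_2=0$.

The $A_i$ span at most a line, and so do the $C_i$. Hence either a nonzero combination of $K_1,K_2$ has the form $(0,B,0)$, or a complex unimodular change of basis gives
\begin{equation}\label{basis}
K_1=(A,B_1,0),\qquad K_2=(0,B_2,C),\qquad A\neq0,\quad C\neq0 .
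\end{equation}
Such a change does not affect $\Delta$. For the pair \eqref{basis}, $\Delta$ has degree $4$ and leading part $f_A(\eta)f_C(\xi)$.

\subsection{The functions $h_i$}

For the pair \eqref{basis} we have
\begin{equation}\label{degh}
\deg h_i\le4 .
\end{equation}
To see this, put $\beta=-B_1\xi$ and $y=A\eta$. The terms of degree $2$ in $K_1$, $\tau_1$ and $\nabla\tau_1$ are $\beta\eta^T+\eta\beta^T$, $2\beta\cdot\eta$ and $2\beta\times\eta$. The terms of degree $4$ in $\nabla\Delta$ are $2f_C\,y\times\eta$. By \eqref{h}, the terms of degree $6$ in $\nabla h_1$ are
\[
2f_C\Bigl[\bigl(\beta\cdot(y\times\eta)\bigr)\eta-(\beta\cdot\eta)\,y\times\eta+(y\cdot\eta)\,\beta\times\eta\Bigr].
\]
For any three vectors,
\[
\bigl(\beta\cdot(y\times\eta)\bigr)\eta=(y\cdot\eta)\,\eta\times\beta+(\eta\cdot\eta)\,\beta\times y+(\beta\cdot\eta)\,y\times\eta .
\]
Since $\eta$ is null, the square bracket vanishes, and (F2) gives \eqref{degh} for $h_1$. The inversion $x\mapsto x^{-1}$ interchanges $u$ and $v$ and gives it for $h_2$.

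The classification now splits into three cases: the flat space, a curved space with a tensor $(0,B,0)$, and a curved space with the pair \eqref{basis}.

\section{Solutions of determining equations for Case 1: the space $\mathbb{E}_3$}\label{case1}

Let $L=x\times p$. Marchesiello and \v{S}nobl classified the solutions of \eqref{ord3} in $\mathbb{E}_3$ \cite[Theorem 1]{MS}; the list is reproduced in \cite{HS}. Up to Euclidean motions and linear combinations of $|p|^2,K_1,K_2$, one of the following holds. The letters are those of the list, and $a,b$ are real constants.
\begin{itemize}
\item Classes (f) and (h)--(k): $K_2$ has constant coefficients.
\item Class (a): $K_1=|L|^2+aL_3p_3+bp_3^2$, $K_2=L_3^2$.
\item Class (d): $K_1=L_3^2$, $K_2=L_1p_2-L_2p_1+aL_3p_3$.
\item Class (g): $K_1=L_3^2+ap_3^2$, $K_2=L_3p_3+bp_3^2$.
\item Class (b): $K_1=|L|^2+b(ap_2^2+p_3^2)$, $K_2=aL_2^2+L_3^2-abp_1^2$, with $0<a\le\frac12$.
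\item Class (e): $K_2=L_1p_2-L_2p_1-ap_1p_2$.
\item Class (c): with $0<a\le\frac12$ and $b\ne0$,
\begin{align*}
K_1&=|L|^2+2b\bigl(L_1p_1-(3a-1)L_2p_2-2L_3p_3\bigr)\\
&\quad+3b^2\bigl((1-4a)p_1^2-(3a^2-2a-1)p_2^2+2(a-1)p_3^2\bigr),\\
K_2&=aL_2^2+L_3^2+6abL_1p_1+9ab^2(ap_3^2+p_2^2).
\end{align*}
\end{itemize}
We treat them in turn, using cylindrical coordinates $r,\phi,z$ where convenient.

\begin{enumerate}
\item \emph{$K_2$ is constant.} If its eigenvalues are simple, $H$ separates in Cartesian coordinates. Otherwise we may take $K_2=p_3^2$, and then $K_1$ does not depend on $z$.

The terms of the Killing equation linear in $p_3$ show that the horizontal part $w$ of $K_1\partial_z$ is a Killing vector of the $xy$-plane. Since $\omega$ is a nonzero multiple of $\partial_z\times w$, the commuting fields $\partial_z$ and $w$ both preserve $W$. So $H$ is separable.

\item \emph{Classes (a), (d), (g).} The tensors $|L|^2$, $p_3^2$ and $L_1p_2-L_2p_1$ have $\partial_\phi$ as an eigenvector, so they commute with $L_3^2$ as matrices. The tensors $L_3^2$, $L_3p_3$ and $p_3^2$ annihilate $\partial_r$. In all three classes it follows that $M\partial_r=0$. Hence $W=W(r)$, which is separable.

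\item \emph{Classes (b), (e).} In class (b) with $b=0$ we have $M=0$, contrary to \eqref{assume}. If $b\neq0$, then $K_1$ is a Benenti tensor with generically simple eigenvalues. So is $K_2$ in class (e). By (R3) and (R1), $H$ is separable.

\item \emph{Class (c).} \v{S}nobl solved \eqref{ord1} for this class in \cite{Sno}. Up to an additive constant the general solution is $W=w_0U^{-1/2}$, where
\[
U=\prod_{\epsilon_1,\epsilon_2=\pm1}\Bigl(\mathrm{i}\epsilon_1\sqrt{1-a}\,x+\epsilon_1\epsilon_2\,y+\mathrm{i}\epsilon_2\sqrt a\,z-3b\sqrt{a(1-a)}\Bigr).
\]
He also showed that for $w_0\ne0$ there are no further integrals of order at most two, so that the system is not separable.

The product of two conjugate factors of $U$ is the squared distance to one of the lines
\[
\sqrt{1-a}\,x=\mp\sqrt a\,z,\qquad y=\pm3b\sqrt{a(1-a)} .
\]
Every pair of skew lines is congruent to such a pair. Thus $W=w_0/(\rho_1\rho_2)$.
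\end{enumerate}

\section{Solutions of determining equations for Case 2: a tensor $(0,B,0)$ is present}

The combinations of $K_1,K_2$ of the form $(0,B,0)$ make up a space invariant under complex conjugation. So there is a real one, $K\neq0$. The Benenti tensors modulo $I$ form a copy of $V_{11}$. We may therefore take $K$ to be the Benenti tensor of a real quadratic form $S$ on $\mathbb{R}^4$ that is not proportional to the ambient metric $G$.

If the eigenvalues of $K$ are generically simple, $H$ is separable by (R3) and (R1). We show that the other possibility contradicts \eqref{assume}.

Suppose that $\Sigma$ has a multiple eigenvalue $\mu$ on an open set. Then $S-\mu G$ has corank at least $2$ on $x^\perp$, so it is degenerate on $\mathbb{R}^4$. Thus $\mu$ is a root of a fixed polynomial and is locally constant. A form that has rank at most $1$ on an open set of hyperplanes has rank at most $1$. So $S-\mu G=\pm\ell^2$ for a linear form $\ell$, and we may take
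\[
K=|\nabla\ell|^2I-\nabla\ell\,\nabla\ell^{\,T}.
\]

The kernel of the commutator of this tensor with any symmetric matrix, if that commutator is nonzero, is orthogonal to $\nabla\ell$. Hence $\nabla W\cdot\nabla\ell=0$ and $\dd m=|\nabla\ell|^2\dd W$. In a curved space $|\nabla\ell|^2$ is a nonconstant function of $\ell$, so the Clairaut condition gives $\dd\ell\wedge\dd W=0$. The gradient of $W$ is both parallel and orthogonal to $\nabla\ell$, and therefore vanishes.

\section{Solutions of determining equations for Case 3: $\deg\Delta=4$}\label{case3}

Here the tensors have the form \eqref{basis}. We first dispose of the case in which the level surfaces of $\Delta$ are reducible.

\subsection{Case 3a: $\Delta=c$ is reducible for infinitely many $c$}

By Bertini's theorem on reducible pencils \cite{Kle}, $\Delta=F(\tilde\Delta)$. Here $\tilde\Delta$ is a rational function on $\X$, and $F$ is a rational function of one variable of degree at least $2$. On the projective closure of $\X$ the function $\Delta$ has poles only along the irreducible divisor $Q$. So $F$ has a single pole, which we place at infinity. Then $F$ and $\tilde\Delta$ are polynomials, and $\deg\tilde\Delta$ is $1$ or $2$.

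Since $\Delta$ is even, in both cases it equals a constant plus the square of an even polynomial of degree $2$. The leading part of that polynomial is a square root of $f_A(\eta)f_C(\xi)$, so it has the form $(s\cdot\eta)(t\cdot\xi)$. Consequently $\Delta$ and $W$ are functions of $t\cdot Os$.

This function is preserved by the commuting Killing vectors $s\cdot u$ and $t\cdot v$. Their span is real, because it is determined by the leading part of the real function $\Delta$. Hence $H$ is separable.

\medskip
In the remaining cases the surface $\Delta=c$ is smooth and irreducible for all but finitely many $c$. By \eqref{reduced}, the polynomial
\[
W''(c)\,h_i-\bigl(cW''(c)+\tfrac32W'(c)\bigr)\tau_i
\]
is constant on an open piece of the real level surface, and therefore on the whole complex one. So it differs from a constant by a multiple of $\Delta-c$. By \eqref{degh} the multiplier is a constant. Thus for all $c$ in an interval, with finitely many exceptions,
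\begin{equation}\label{key}
W''(c)\,h_i-\bigl(cW''(c)+\tfrac32W'(c)\bigr)\tau_i\ \in\ \operatorname{span}_\C\{1,\Delta\}.
\end{equation}

\subsection{Case 3b: $W''=0$}

Since $W'\ne0$ and $\deg\tau_i\le2$, relation \eqref{key} shows that both $\tau_i$ are constant. This means $B_1=B_2=0$, and then $D=0$ in \eqref{Delta}. Absorbing a factor into $A$ and dropping a constant, we find
\begin{equation}\label{famII}
W=\tr(AO^TCO).
\end{equation}

\subsection{Case 3c: $W''\neq0$}

Put $\kappa(c)=c+3W'(c)/(2W''(c))$. Then \eqref{key} reads
\[
h_i-\kappa(c)\tau_i\in\operatorname{span}\{1,\Delta\}.
\]

Suppose first that $B_1=B_2=0$. Then \eqref{h} gives $A\nabla\Delta=\mu\nabla\Delta$ with a constant $\mu$. The leading part of this equation confines $A\eta\times\eta$ to a proper subspace, so $f_A$ is a square by (F1). By symmetry $f_C$ is a square as well. Then $\Delta=(t\cdot Os)^2+\text{const}$, which belongs to Case 3a.

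Hence some $\tau_i$ is nonconstant. It does not lie in $\operatorname{span}\{1,\Delta\}$, so $\kappa$ is constant. Replacing $\Delta$ by $\Delta-\kappa$ replaces $h_i$ by $h_i-\kappa\tau_i$, so we may assume $\kappa=0$. We obtain $2\Delta W''+3W'=0$ and $h_i=\mu_i\Delta+\text{const}$. Up to an additive constant,
\begin{equation}\label{Wsqrt}
W=w_0|\Delta|^{-1/2}.
\end{equation}
With $q_i=\frac12\tau_i+\mu_i$, $P_i=K_i-q_iI$ and $N=\nabla\Delta$, equation \eqref{h} becomes
\begin{equation}\label{PN}
P_iN=-2\Delta\,\nabla q_i .
\end{equation}
Since $[P_1,P_2]N=MN=0$, we also have
\begin{equation}\label{Pq}
P_1\nabla q_2=P_2\nabla q_1 .
\end{equation}

It remains to determine $\Delta$. We regard it as a quartic form on $\C^4$ and show that each irreducible component $Z\subset\mathbb{P}^3$ of its zero set is a plane tangent to $Q$. The leading part of $\Delta$ is $f_Af_C$, so $Z\ne Q$ and $Z\cap Q$ is a union of generators. A plane containing a generator is tangent to $Q$. We therefore assume $\deg Z\ge2$ and derive a contradiction in three steps.

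\begin{enumerate}
\item \emph{$N\neq0$ at generic points of $Z$.} Otherwise $Z$ is a multiple component and $\Delta$ is the square of a quadratic form, which is Case 3a.

\item \emph{$N\cdot N=0$ on $Z$.} Differentiate \eqref{PN} along a vector $Y$ at a point of $Z$, omitting the index $i$:
\[
(\nabla_YK)N=Y(q)\,N-P\,\nabla_YN-2(N\cdot Y)\nabla q .
\]
Insert this into the Killing equation $(\nabla_YK)(N,N)+2(\nabla_NK)(N,Y)=0$. Using $PN=0$ and $2\nabla_NN=\nabla(N\cdot N)$, we find
\begin{equation}\label{onZ}
P_i\,\nabla(N\cdot N)=-3\,(N\cdot N)\,\nabla q_i\qquad\text{on }Z .
\end{equation}
Together with \eqref{Pq} this gives $M\,\nabla(N\cdot N)=0$. So $\nabla(N\cdot N)$ is parallel to $N$, and the left hand side of \eqref{onZ} vanishes.

If $N\cdot N\not\equiv0$ on $Z$, then $\nabla q_i=0$ on $Z$. For a suitable constant $c_i$, the quadratic form $q_i-c_i\,x\cdot x$ then vanishes to second order along $Z$. As $\deg Z\geq2$, it is zero. This is impossible, because some $\tau_i$ is nonconstant.

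\item \emph{No such $Z$ exists.} By step 2 all tangent planes of $Z$ have null normals. Identifying $\C^4$ with its dual, we see that the dual variety $Z^*$ lies in $Q$. It is not $Q$, since $Z\neq Q$, and it is not a point. So it is a curve $n(t)$ with $n\cdot n=0$.

By biduality $Z$ is swept out by the lines $x\cdot n(t)=x\cdot n'(t)=0$, and each of these contains $n(t)$. Hence $Z^*\subset Z\cap Q$, so $Z^*$ is a generator. But the dual of a line in $\mathbb{P}^3$ is a line, whereas $Z$ is a surface.
\end{enumerate}

Thus \eqref{Wsqrt} takes the form
\begin{equation}\label{famI}
W=\frac{w_0}{\sqrt{|\ell_1\ell_2\ell_3\ell_4|}},\qquad \ell_j=n_j\cdot x,\quad n_j\cdot n_j=0 .
\end{equation}
Since $\Delta$ is real, the four planes are permuted by complex conjugation. We group them into two pairs, each conjugate or real, and normalize the curvature to $\pm1$. Up to a constant, the product of a pair is the following.
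\begin{itemize}
\item A conjugate pair gives $\sin^2\rho$ in $\mathbb{S}_3$ and $\sinh^2\rho$ in $\mathbb{H}_3$, where $\rho$ is the distance to a geodesic.
\item Two distinct real planes, which exist only in $\mathbb{H}_3$, give $\cosh^2\rho$. The geodesic joins their points of tangency.
\item A real plane taken twice gives $e^{2b}$, where $b$ is a Busemann function.
\end{itemize}

\section{Integrability and nonseparability of the curved families}\label{exist}

\subsection{The potentials \eqref{famII}}

The tensors $u\cdot Au$ and $v\cdot Cv$ are in involution and have constant traces. For this pair $\Delta=W$ solves \eqref{reduced}. If $W$ is real and nonconstant, the span of the two tensors is real, so $H$ is quadratically integrable.

On $\mathbb{S}_3$ this system is known. Its three integrals span those of Brun's problem of a rigid body in a quadratic potential, whose integrability was established by Bogoyavlensky \cite{Bog}.

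Assume that $f_A$ and $f_C$ each have four distinct roots. No Killing vector preserves $f_Af_C$, so there is no first order integral. If $H$ were separable, (R1) would give a pair with $M=0$. Such a pair is not of the form \eqref{basis}, so some tensor $K=(0,B,0)\neq0$ would satisfy $K\nabla W=\nabla m$.

By (F2), $\deg m\le6$. Let $\hat m$ denote the terms of degree $6$ in $m$, restricted to the cone. With $\beta=-B\xi$ we get
\[
2f_C\,\bigl(\beta\cdot(A\eta\times\eta)\bigr)\,\eta=\partial_\eta\hat m\times\eta .
\]
Choose $\eta'$ with $\eta'\times\eta=\eta$, and note that $\eta'\cdot\eta=0$. The scalar product of the equation with $\eta'$ gives $0=-3\hat m$ by Euler's identity. Hence $\beta\cdot(A\eta\times\eta)=0$ for all null $\xi,\eta$, and (F1) gives $B=0$. So $H$ is not separable.

\subsection{The potentials \eqref{famI}}

We say that the planes are in \emph{general position} if the $n_j$ are linearly independent and $n_i\cdot n_j\ne0$ for $i\neq j$. Write $O(n_j)=\xi_j\eta_j^T$. In general position the $\eta_j$ are four distinct points of their conic, and so are the $\xi_j$. The two cross-ratios differ, since otherwise the $n_j$ would lie on a plane section of $Q$.

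Four distinct points of a conic form an orbit of a Klein four-group. After rotating $u$ and $v$ we may therefore assume $\eta_j=\varepsilon_j\eta$ and $\xi_j=\varepsilon_j\xi$, where $\varepsilon_j$ are the diagonal sign matrices of determinant $1$. No component of $\eta$ or $\xi$ vanishes. Let $k=\operatorname{diag}(k_1,k_2,k_3)$ be defined by $\eta=k\xi$, and let $\delta=\det k$. Then $\eta_j=k\xi_j$ for all $j$. The matrix $k^2$ is not scalar, because the cross-ratios differ.

Put
\begin{equation}\label{Steklov}
K_1=\sum_{a=1}^3\Bigl(2k_au_av_a-\frac{\delta}{k_a^2}u_a^2\Bigr),\qquad
K_2=\sum_{a=1}^3\Bigl(\frac{2}{k_a}u_av_a-\frac{k_a^2}{\delta}v_a^2\Bigr).
\end{equation}
These are the integrals of the Steklov top on $\mathfrak{so}(4)$, see \cite[Appendix 1]{MaSo}. In \eqref{PB} the coefficient of $v_1u_2u_3$ is proportional to
\[
\frac{\delta}{k_1}\Bigl(\frac1{k_2^2}-\frac1{k_3^2}\Bigr)+\frac{k_2}{k_3}-\frac{k_3}{k_2}=0 .
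\]
The other five coefficients follow by symmetry. So the pair is in involution and has the form \eqref{basis}.

\paragraph{An eigenvector property.}
Fix one of the planes, with data $n,\eta,\xi$. Choose $\eta',\xi'$ with $\eta'\times\eta=\eta$ and $\xi'\times\xi=-\xi$. The space $\Lambda=\Lambda^2(n^\perp)$ is the stabilizer of $n$ in $\mathfrak{so}(4,\C)$. It is spanned by $(\eta,0)$, $(0,\xi)$ and $(\eta',\xi')$, and the first two of these span $\Lambda_0=n\wedge n^\perp$.

Let $\mathcal{K}$ be the polar form of a Killing tensor $K$ in the variables $(u,v)$. At a point of the plane $\ell=0$ we have $\nabla\ell=n$ and $p\cdot Kn=\mathcal{K}(x\wedge n,x\wedge p)$. Any two lines of a projective plane meet. It follows that $n$ is an eigenvector of $K$ along the whole plane if and only if
\begin{equation}\label{eig}
\mathcal{K}(\Lambda_0,\Lambda)=0 .
\end{equation}

For $K_1$, four of the five conditions \eqref{eig} follow from $\xi\cdot\xi=\eta\cdot\eta=\eta\cdot\eta'=0$. The fifth is $\delta\,\eta'\cdot k^{-1}\xi=\eta\cdot k\xi'$. It holds because
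\[
\delta k^{-1}\xi=\delta k^{-1}(\xi\times\xi')=\eta\times k\xi',\qquad
\eta'\cdot(\eta\times k\xi')=k\xi'\cdot(\eta'\times\eta)=k\xi'\cdot\eta .
\]
Interchanging $u$ and $v$ gives \eqref{eig} for $K_2$.

\paragraph{Integrability.}
On each plane $n_j$ is a common eigenvector, so $Mn_j=0$ and $\Delta$ is constant there. The planes meet pairwise outside $Q$, so the four constants agree. After a shift, $\Delta$ is a nonzero multiple of $\ell_1\ell_2\ell_3\ell_4$.

By \eqref{h}, $\dd h_i$ is parallel to $\dd\ell_j$ on the $j$th plane. The same argument, together with \eqref{degh}, gives $h_i=\mu_i\Delta+\text{const}$. Hence \eqref{famI} solves \eqref{reduced}, and the scalar parts of the integrals are
\[
m_i=\bigl(\tfrac12\tau_i+\mu_i\bigr)W .
\]

\paragraph{No other integrals.}
Let $K=(A,B,C)$ be any Killing tensor compatible with \eqref{famI}. Then
\[
3\,\dd\Delta\wedge K\dd\Delta=2\Delta\,\dd(K\dd\Delta),
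\]
so \eqref{eig} holds for all four planes. In particular $f_A$ vanishes at the $\eta_j$ and $f_C$ at the $\xi_j$. Subtracting a combination of the tensors \eqref{Steklov}, we may assume $A=C=0$.

Now \eqref{eig} says that $B\xi_j$ is parallel to $\eta_j$ and $B^T\eta_j$ is parallel to $\xi_j$. The first condition gives $B=\lambda k$, since no three of the $\xi_j$ are collinear. The second then gives $\lambda=0$, since $k^2$ is not scalar.

The compatible tensors are therefore exactly the combinations of $I,K_1,K_2$. For real $W$ this space is invariant under conjugation, so the integrals can be chosen real. It contains no independent pair with $M=0$. It also contains no square of a Killing vector, since $f_A$ and $f_C$ are zero or have simple roots for each of its elements. By (R1), $H$ is not separable.

\paragraph{Special positions.}
Every real configuration of four tangent planes is a limit of real configurations in general position. Along a subsequence, the spans of $K_1,K_2$ converge in the Grassmannian of 2-planes of Killing tensors modulo $I$. The conditions $\{K_1,K_2\}=0$, $\dd(K_i\dd W)=0$ and $M\nabla W=0$ pass to the limit away from the singularities of $W$. Thus every real potential \eqref{famI} is quadratically integrable.

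\section{Conclusions}\label{concl}

We collect the results of Sections~\ref{case1}--\ref{exist}, with the curvature normalized to $0$ or $\pm1$.

\medskip
\noindent\textbf{Theorem.} \emph{Let $H=\frac12|p|^2+W$ be quadratically integrable on an open subset of $\mathbb{E}_3$, $\mathbb{S}_3$ or $\mathbb{H}_3$. Near each point of an open dense subset, either $H$ is separable or $W$ belongs, up to an additive constant, to one of the following families.}
\begin{itemize}
\item[I.] \emph{$W=w_0/(\sigma_1\sigma_2)$ with $w_0\neq0$, where}
\begin{itemize}
\item \emph{in $\mathbb{E}_3$, $\sigma_1,\sigma_2$ are the distances to two skew lines;}
\item \emph{in $\mathbb{S}_3$, $\sigma_j=\sin\rho_j$, with $\rho_j$ the distance to a great circle;}
\item \emph{in $\mathbb{H}_3$, each $\sigma_j$ is $\sinh\rho_j$, $\cosh\rho_j$ or $e^{b_j}$, with $\rho_j$ the distance to a geodesic and $b_j$ a Busemann function.}
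\end{itemize}
\item[II.] \emph{The space is $\mathbb{S}_3$ or $\mathbb{H}_3$, and $W$ is a real function $\tr(AO^TCO)$ with constant traceless symmetric matrices $A,C$.}
\end{itemize}
\emph{Conversely, all these potentials are quadratically integrable. The following are not separable: family I in $\mathbb{E}_3$; family I in the curved spaces when the planes \eqref{famI} are in general position; family II when $f_A$ and $f_C$ have simple roots.}
\medskip

In $\mathbb{S}_3$, general position means that the two circles are disjoint and not Clifford parallel. For Clifford parallel circles $W$ is constant along the fibres of a Hopf map. The reduced system is then the two-centre problem in the field of a Dirac monopole found by Veselov and Ye \cite{VY}. We have not found the generic curved potentials of family I in the literature.

The flat and the curved spaces compare as follows.
\begin{enumerate}
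\item In $\mathbb{E}_3$ the list of \cite{MSVW} becomes complete once the system of \cite{Sno} is added. That system has no further quadratic integral. Hence a quadratically integrable system in $\mathbb{E}_3$ with an additional independent quadratic integral is separable.
\item Family I exists for every value of the curvature. Its singular set consists of four complex planes with null normals.
\item Family II has no nonseparable flat counterpart. On $\mathbb{S}_3$ it is analytic everywhere, so quadratic integrability does not imply separability even for regular potentials on a compact space.
\end{enumerate}

Some special members of the curved families are separable, and we have not determined exactly which. It would also be natural to extend the classification to higher dimensions, and to add a magnetic field, for which the linear system on $\nabla W$ is in general inhomogeneous.

\begin{thebibliography}{99}

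\bibitem{Eis} L.~P. Eisenhart, Separable systems of St\"ackel, \emph{Ann. of Math.} \textbf{35} (1934) 284--305.

\bibitem{Ole} M.~N. Olevskii, Triorthogonal systems in spaces of constant curvature in which the equation $\Delta_2u+\lambda u=0$ allows a complete separation of variables, \emph{Mat. Sb.} \textbf{27} (1950) 379--426.

\bibitem{MSVW} A.~A. Makarov, J.~A. Smorodinsky, Kh. Valiev and P. Winternitz, A systematic search for nonrelativistic systems with dynamical symmetries, \emph{Nuovo Cimento A} \textbf{52} (1967) 1061--1084.

\bibitem{Evans} N.~W. Evans, Superintegrability in classical mechanics, \emph{Phys. Rev. A} \textbf{41} (1990) 5666--5676.

\bibitem{MPW} W. Miller Jr, S. Post and P. Winternitz, Classical and quantum superintegrability with applications, \emph{J. Phys. A} \textbf{46} (2013) 423001.

\bibitem{Sno} L. \v{S}nobl, On the incompleteness of the classification of quadratically integrable Hamiltonian systems in the three-dimensional Euclidean space, arXiv:2408.04457.

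\bibitem{MS} A. Marchesiello and L. \v{S}nobl, Pairs of commuting quadratic elements in the universal enveloping algebra of Euclidean algebra and integrals of motion, \emph{J. Phys. A} \textbf{55} (2022) 145203.

\bibitem{AM} S.~I. Agafonov and V.~S. Matveev, Integrable geodesic flows with simultaneously diagonalisable quadratic integrals, arXiv:2403.14319.

\bibitem{BKM} A.~V. Bolsinov, A.~Yu. Konyaev and V.~S. Matveev, Duality of operator Frobenius algebras and solution of Eisenhart--St\"ackel problem in the non-diagonal case, arXiv:2604.03195.

\bibitem{FSW} F. Fournier, L. \v{S}nobl and P. Winternitz, Cylindrical type integrable classical systems in a magnetic field, \emph{J. Phys. A} \textbf{53} (2020) 085203.

\bibitem{Ben} S. Benenti, Intrinsic characterization of the variable separation in the Hamilton--Jacobi equation, \emph{J. Math. Phys.} \textbf{38} (1997) 6578--6602.

\bibitem{KM} E.~G. Kalnins and W. Miller Jr, Killing tensors and variable separation for Hamilton--Jacobi and Helmholtz equations, \emph{SIAM J. Math. Anal.} \textbf{11} (1980) 1011--1026.

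\bibitem{Cra} M. Crampin, Conformal Killing tensors with vanishing torsion and the separation of variables in the Hamilton--Jacobi equation, \emph{Differential Geom. Appl.} \textbf{18} (2003) 87--102.

\bibitem{BCR} S. Benenti, C. Chanu and G. Rastelli, Remarks on the connection between the additive separation of the Hamilton--Jacobi equation and the multiplicative separation of the Schr\"odinger equation. II, \emph{J. Math. Phys.} \textbf{43} (2002) 5223--5253.

\bibitem{HS} M.~F. Hoque and L. \v{S}nobl, Family of nonstandard integrable and superintegrable classical Hamiltonian systems in non-vanishing magnetic fields, arXiv:2212.05338.

\bibitem{Kle} S.~L. Kleiman, Bertini and his two fundamental theorems, \emph{Rend. Circ. Mat. Palermo (2) Suppl.} \textbf{55} (1998) 9--37.

\bibitem{Bog} O.~I. Bogoyavlensky, New integrable problem of classical mechanics, \emph{Commun. Math. Phys.} \textbf{94} (1984) 255--269.

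\bibitem{MaSo} V.~G. Marikhin and V.~V. Sokolov, Pairs of commuting Hamiltonians quadratic in momenta, arXiv:0710.4035.

\bibitem{VY} A.~P. Veselov and Y. Ye, Integrable generalisations of Dirac magnetic monopole, arXiv:2006.06304.

\end{thebibliography}

\end{document}
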